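# Termination of the cascade of 2:1 spatial resonances in the Lugiato-Lefever equation with anomalous dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical continuation of the Lugiato-Lefever equation shows that the pattern branch with critical wave number $k_c$ can end on the branch with wave number $2k_c$, that one on $4k_c$, and so on. We prove that this cascade is finite at every detuning $\theta$. The proof gives an exact criterion. For large $k$, uniformly for $\theta/k^2$ in compact subsets of $(-1,\infty)$, the branch with wave number $k$ is bounded, and it ends on a pattern of the branch with wave number $2k$ if and only if $\theta>\sqrt{9k^4+4}-5k^2/2$. Otherwise it returns to the homogeneous state. Cascades of every finite length occur at large detuning. At fixed detuning every sufficiently high harmonic still carries 2:1 resonances, but these do not link the primary branches.

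## I. Introduction

The Lugiato-Lefever (LL) equation [1] is the standard model of a driven Kerr cavity, and its periodic solutions describe microresonator frequency combs [2]. For anomalous dispersion it reads

$$\partial_tA=-(1+i\theta)A+i\partial_x^2A+i|A|^2A+\rho,\tag{1}$$

with detuning $\theta$ and pump $\rho>0$. For $\theta<2$ the homogeneous steady state (HSS) first loses stability at the wave number $k_c=\sqrt{2-\theta}$.

Parra-Rivas, Gomila, Gelens and Knobloch [3] continued the resulting patterns numerically in $\rho$. They found that the branch $P_{k_c}$ can end on $P_{2k_c}$ in a 2:1 spatial resonance, and they reported that this repeats for ever higher harmonics. They related the sequence to the foliated snaking of solitons [4,5]. Their computations do not determine whether it stops.

Patterns near onset have been constructed rigorously in Refs. [6–8]. Mandel and Reichel [9] obtained global continua. They proved these bounded when the detuning is varied, and left boundedness open when the pump is varied. Mandel [10] gave a degree criterion for secondary period doubling and applied it with the detuning as parameter. Real solutions without loss are known explicitly [11,12], and weakly damped patterns have been constructed near dnoidal waves [13] and solitons [14]. None of these works determines where a branch continued in the pump ends.

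Here we answer this question for all large wave numbers. The main tool is a sign structure of the lossless equation that confines the whole branch. Following sign patterns along a continuum is a classical idea [15], but Eq. (1) has no evident sign structure of its own.

Section II defines the branches and states the result. Section III treats the point where the modes $k$ and $2k$ interact. Section IV analyzes the lossless limit, and Sec. V restores the loss and completes the proof. Section VI describes the resonances that survive beyond the end of the cascade, and Sec. VII concludes.

## II. Homogeneous steady states and primary branches

Even stationary states of period $2\pi/k$ have the form $A(x)=iku(kx)$, where

$$u''-\sigma u+|u|^2u+i\delta u=F,\qquad u'(0)=u'(\pi)=0,\tag{2}$$

and $\sigma=\theta/k^2$, $\delta=1/k^2$, $F=\rho/k^3$. Large wave number therefore means weak loss.

We allow $F$ to be complex. A *solution* is then a function $u\in C^2[0,\pi]$ that satisfies the boundary conditions and makes the left side of (2) constant. Distances are measured in $C^2$. By the equation, bounded sets of solutions are precompact.

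Multiplying (2) by $\bar u$ and integrating gives

$$\delta\int_0^\pi|u|^2={\rm Im}\Big(F\int_0^\pi\bar u\Big).\tag{3}$$

For $\delta>0$ a nonzero solution thus has $F\ne0$ and nonzero mean. States of (1) correspond to solutions modulo a constant phase, with $\rho=k^3|F|$. We may fix the phase by requiring either $F>0$ or a positive mean $s$.

Let $\tau u(x)=u(\pi-x)$, and let $\Gamma$ be the group generated by $\tau$ and the phase rotations. Solutions with $\tau u=u$ are $\pi$-periodic. We call all other solutions *primitive*.

The linearization about a constant $u=s>0$, restricted to the mode $\cos nx$, has determinant

$$D_n=(n^2+\sigma-3s^2)(n^2+\sigma-s^2)+\delta^2 .$$

For $\theta+k^2>\sqrt3$, $D_1$ has simple zeros at the intensities

$$k^2s^2=I_k^\pm=\tfrac23(\theta+k^2)\pm\tfrac13\sqrt{(\theta+k^2)^2-3}.$$

We denote these two HSSs by $H_k^\pm$. As $\delta\to0$ they tend to

$$s_-=\sqrt{(1+\sigma)/3},\qquad s_+=\sqrt{1+\sigma}.$$

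At $\delta=0$ and $\sigma>-1$, all $D_n$ with $n\ge2$ are nonzero at $s_-$. They are also nonzero at $s_+$ if $\sigma<1/2$. Whenever these other determinants are nonzero and $\delta>0$, the nonconstant solutions near $H_k^\pm$ form a single curve of primitive solutions [16].

The conditions $D_1=D_2=0$ give $4s^2=5+2\sigma$ and $4s^4=9+4\delta^2$. Hence $H_k^+=H_{2k}^-$ exactly when

$$\theta=\Theta(k):=\sqrt{9k^4+4}-\tfrac52k^2.\tag{4}$$

For $k=k_c$ and $k=2k_c$ this gives $\theta=10/9$ and $\theta=10/7$, the codimension-two points X$_1$ and X$_2$ of Ref. [3].

Consider the set formed by $H_k^-$ and all primitive solutions, and let $C_k$ be the connected component of $H_k^-$ in this set. The *branch* $P_k$ is the closure of $C_k$. Its *end points* are the elements of $P_k\setminus C_k$, and they are $\pi$-periodic. A nonconstant end point is a 2:1 spatial resonance. We regard $P_{2k}$ as a set of $\pi$-periodic solutions of (2).

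**Theorem.** *For each compact interval $J\subset(-1,\infty)$ there is $k_0$ such that, if $k\ge k_0$ and $\theta/k^2\in J$, the branch $P_k$ is compact and has an end point. Moreover:*

- *Region I, $\theta<\Theta(k)$: the only end point is $H_k^+$. The branch is an entire connected component of the closure of the nonconstant solutions of (2), and it meets no $P_{nk}$ with $n\geq2$.*
- *Boundary, $\theta=\Theta(k)$: the only end point is $H_k^+=H_{2k}^-$.*
- *Region II, $\theta>\Theta(k)$: every end point is a nonconstant pattern on $P_{2k}$.*

We repeatedly use a standard consequence of the equation.

**(L)** Suppose that solutions $u_j$ and their parameters converge, with $u_j\to u$. If $\tau u=u$ but $\tau u_j\neq u_j$, then a subsequence of the normalized differences $u_j-\tau u_j$ converges to a nonzero $\tau$-odd solution of the linearized equation at fixed $F$. The same holds for $\kappa u=\overline{\tau u}$ in place of $\tau$ when $\delta=0$ and $F$ is real. If $u$ is constant and the $u_j$ are not, their normalized deviations from the mean converge along a subsequence to a kernel element of zero mean.

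## III. Weakly nonlinear patterns near the mode interaction

At $\sigma=1/2$, $\delta=0$ and the constant solution $X=\sqrt{3/2}$, the kernel among functions of zero mean is spanned by $i\cos x$ and $\cos2x$. This is a 2:1 mode interaction of the type studied in Refs. [17,18]. We need its exact solution set for small $\delta\ge0$.

Write $u=s+i\xi\cos x+\eta\cos2x+w^\perp$, with $s,\xi,\eta$ real. Subtract the mean from (2) and eliminate $w^\perp$ by Lyapunov-Schmidt reduction. Since $\tau$ acts by $\xi\mapsto-\xi$, the reduced equations are

$$\xi g_1=0,\qquad g_2=0,$$

where $g_1,g_2$ are analytic in $(t,\eta,s,\sigma,\delta)$ and $t=\xi^2$. Also $g_2=0$ when $t=\eta=0$.

For $u=s+a+ib$, the quadratic part of $|u|^2u$ is $s(3a^2+b^2)+2isab$. At $\delta=0$ we therefore have $w^\perp=O(\xi^2+\eta^2)$ and

$$\begin{aligned}g_1&=s^2-1-\sigma+s\eta+O(|t|+\eta^2),\\ g_2&=(3s^2-4-\sigma)\eta+\tfrac12st+O(t^2+|t\eta|+|\eta|^3).\end{aligned}$$

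Primitive solutions are those with $t>0$ and $g_1=g_2=0$. The implicit function theorem solves these two equations for $(s,t)$, and $t$ vanishes when $\eta=0$. Thus

$$t=\eta\,G(\eta,\sigma,\delta),\qquad G(\eta,\sigma,0)=6\eta-\frac{2(2\sigma-1)}{X}+\text{higher order}.\tag{5}$$

It follows that $G$ has the sign of $\eta-\eta_*(\sigma,\delta)$, where $\partial_\sigma\eta_*>0$.

Differentiating $g_2=0$ at $\eta=0$ shows that $\eta_*=0$ exactly when $g_1=\partial_\eta g_2=0$ at a constant solution. This is the condition $D_1=D_2=0$. Hence **$\eta_*$ has the sign of $\theta-\Theta(k)$**.

The nonconstant $\pi$-periodic solutions satisfy $\xi=0$ and $g_2/\eta=0$. They form one curve through $H_{2k}^-$, so they lie on $P_{2k}$.

Let $B$ consist of the phase rotations of a small closed ball about $X$, taken in the normalization $s>0$. Put $B^-=\{u\in B:\eta\le0\}$. For $(\sigma,\delta)$ near $(1/2,0)$, Eq. (5) yields two facts.

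- **(X1)** Every primitive solution in $B$ has $\eta\neq0$.
- **(X2)** A $\pi$-periodic limit of primitive solutions in $B\setminus B^-$ has $\eta=\max(0,\eta_*)$. It is $H_k^+$ if $\theta\le\Theta(k)$, and a nonconstant pattern on $P_{2k}$ if $\theta>\Theta(k)$.

## IV. Bifurcation structure of patterns in the lossless limit

In this section $\delta=0$ and $\sigma>-1$. Write $u=p+iq$ and $L_-=-\partial_x^2+\sigma-|u|^2$. For real $u$ let $L_+=L_--2u^2$. The linearization at a real solution acts as $-L_+$ on real perturbations and as $-L_-$ on imaginary ones.

Let $\lambda(u)$ be the second Neumann eigenvalue of $L_-$ on $[0,\pi]$. On $[0,\pi/2]$ we write $\mu_j^{\rm ND}(L)$ for the $j$th eigenvalue of $L$ with a Neumann condition at $0$ and a Dirichlet condition at $\pi/2$, and similarly for NN, DN and DD. Changing one condition from N to D moves $\mu_j$ strictly between $\mu_j$ and $\mu_{j+1}$.

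If $F$ is real, then $L_-p=-F$ and $L_-q=0$. For any $\phi$ with $L_-\phi=0$,

$$(p'\phi-p\phi')'=F\phi.\tag{6}$$

As a consequence, **a solution with $\lambda(u)>0$ is real up to a constant phase**. To see this, rotate so that $F\ge0$. If $F>0$, Eq. (6) gives $\int_0^\pi q=0$. A nonzero $q$ would then be a sign-changing null function of $L_-$, which contradicts $\lambda>0$. If $F=0$, then $p$ and $q$ are proportional.

### A. Real patterns

Let $u$ be a real solution with $u'<0$ on $(0,\pi)$. Write $u(0)=m+d$ and $u(\pi)=m-d$, with $(m,d)=R(\cos\beta,\sin\beta)$ and $0<\beta<\pi$. The first integral

$$u'^2=2E+2Fu+\sigma u^2-\tfrac12u^4\tag{7}$$

vanishes at $u=m\pm d$. This forces $F=m(R^2-\sigma)$ and

$$u'^2=\tfrac12\big[d^2-(u-m)^2\big]\big[(u+m)^2+2m^2+d^2-2\sigma\big].\tag{8}$$

The half period is

$$T(R,\beta)=\int_{-1}^1\frac{\sqrt2\,dy}{\sqrt{(1-y^2)(R^2Q_\beta(y)-2\sigma)}},\qquad Q_\beta=(2\cos\beta+y\sin\beta)^2+1+\cos^2\beta .$$

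The admissible values of $R>0$ are those with $R^2\min Q_\beta>2\sigma$. On this range $\partial_RT<0$, and $T\to0$ as $R\to\infty$. At the lower end, $T\to\infty$ if $\sigma\geq0$, and $T\to\pi/\sqrt{-\sigma}>\pi$ if $\sigma<0$.

So $T=\pi$ has a unique root $R(\beta)$, smooth on $[0,\pi]$. It defines a curve of solutions $u_\beta$ that contains all decreasing real solutions and satisfies $u_{\pi-\beta}=-\tau u_\beta$. We set

$$\mathcal R=\{u_\beta:0\le\beta\le\pi/2\}.$$

This arc runs from $u_0=s_-$ to the cnoidal wave $c=u_{\pi/2}$, which has $F=0$ and $\tau c=-c$.

**Lemma 1.** *$\lambda(u_\beta)>0$ for $0\le\beta<\pi/2$.*

*Proof.* We have $\lambda(u_0)=2(1+\sigma)/3>0$, so by continuity it suffices to exclude $\lambda=0$. Suppose that $L_-\phi=0$, with Neumann conditions, $\phi>0$ on $[0,x_0)$ and $\phi<0$ on $(x_0,\pi]$.

If $F=0$, then $u$ is a multiple of $\phi$ and changes sign. Equation (7) is then even in $u$, so $m=0$, which is excluded.

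Otherwise we may assume $F>0$, after replacing $u$ by $-\tau u$ if necessary. Equation (6) gives $\int_0^\pi\phi=0$ and $u(x_0)>0$. Reflect about $x_0$ by setting

$$U_1(y)=u(x_0-y),\quad\phi_1(y)=\phi(x_0-y),\qquad 0\le y\le T_1=x_0,$$

$$U_2(y)=u(x_0+y),\quad\phi_2(y)=-\phi(x_0+y),\qquad 0\le y\le T_2=\pi-x_0.$$

On the common interval $U_1+U_2>0$. Indeed, at a first zero of this sum, (7) would give $U_1'^2-U_2'^2=4FU_1>0$. Since $U_1'\ge0$, the sum would be increasing there, which is impossible. Hence $U_1^2>U_2^2$ for $y>0$.

The Wronskian $\omega=\phi_1\phi_2'-\phi_2\phi_1'$ has $\omega(0)=0$ and $\omega'=(U_1^2-U_2^2)\phi_1\phi_2>0$. As $\phi_1'(0)=\phi_2'(0)$, this gives $\phi_2>\phi_1$ for $y>0$.

Next, $\phi_1''=(\sigma-U_1^2)\phi_1$ changes sign at most once, from positive to negative. Since $\phi_1'(0)>0$ and $\phi_1'(T_1)=0$, we have $\phi_1'\ge0$. If $T_2\le T_1$, then $\omega(T_2)=-\phi_2\phi_1'\le0$, a contradiction. Therefore $T_1<T_2$ and $\int\phi_1<\int\phi_2$, contradicting $\int_0^\pi\phi=0$. ∎

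**Lemma 2.** *Let $0<\beta<\pi/2$. For parameters near $(\sigma,0)$, the solutions of (2) in a fixed small neighborhood of $u_\beta$ form a connected two-dimensional manifold.*

*Proof.* With its mean subtracted, Eq. (2) is a Fredholm problem of real index two. By the implicit function theorem it suffices to show that its kernel is two-dimensional. The kernel consists of the $a+ib$ for which $L_+a$ and $L_-b$ are constant.

The real parts form the kernel of the derivative of the shooting function $(u(0),F)\mapsto u'(\pi)$. This derivative is nonzero, because $\partial_R[u'(\pi)]=-u''(\pi)\partial_RT\neq0$. So the real parts form a line.

If $F\ne0$, then (6) and Lemma 1 show that $L_-$ is invertible. If $F=0$, then $u$ is the ground state of $L_-$, so $L_-b=1$ has no solution. In both cases $b$ is a multiple of $u$. ∎

### B. Complex patterns

Let $\mathcal M$ be the set of solutions with $F>0$, $\kappa u=u$, and

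$$v_1:=-p'>0,\qquad v_2:=-q'>0\qquad\text{on }(0,\pi/2).$$

The condition $\kappa u=u$ says that $p$ is even and $q$ is odd about $\pi/2$. In this subsection all inequalities and integrals refer to $[0,\pi/2]$. Differentiating (2) gives

$$\begin{aligned}-v_1''+V_1v_1&=2pq\,v_2,& V_1&=\sigma-3p^2-q^2,\\-v_2''+V_2v_2&=2pq\,v_1,& V_2&=\sigma-p^2-3q^2.\end{aligned}\tag{9}$$

Suppose that $F>0$, $\kappa u=u$, $q\not\equiv0$, and only that $v_1,v_2\geq0$. Then $q>0$ on $[0,\pi/2)$ and $q'(\pi/2)<0$. Equation (6) with $\phi=q$ gives $p(\pi/2)>0$, so $p>0$. The right sides of (9) are thus nonnegative. The strong maximum principle and Hopf's lemma, applied first to $v_2$ and then to $v_1$, show that $u\in\mathcal M$ and

$$p''(0)<0<p''(\pi/2),\qquad q''(0)<0,\qquad q'(\pi/2)<0.\tag{10}$$

On $\mathcal M$ we also have $\mu_1^{\rm ND}(L_-)=0$, with eigenfunction $q$. The first equation of (9) gives $\mu_1^{\rm DD}(-\partial_x^2+V_1)>0$.

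The candidate end points form the set $\mathcal E$ of real $\pi$-periodic solutions $p$ with

$$F>0,\qquad p>0,\qquad p'\le0,\qquad \mu_1^{\rm ND}(L_-)=0,\qquad\mu_1^{\rm DD}(L_+)\ge0 .$$

The last condition is automatic if $p$ is nonconstant, since $L_+p'=0$.

**Lemma 3.** *If $\sigma\le1/2$, then $\mathcal E=\{s_+\}$. If $\sigma>1/2$, then $\mathcal E$ contains no constant.*

*Proof.* For a constant, the two spectral conditions read $p=s_+$ and $1-2\sigma\ge0$.

Let $p\in\mathcal E$ be nonconstant, with minimum $p_0$, and set $\psi=\sqrt{p-p_0}$. The factorization (8), applied with the extreme values of $p$, gives

$$\psi''=-\tfrac18\big(3p^2+2p_0p+p_0^2-2\sigma\big)\psi,\qquad\psi'(0)=\psi(\pi/2)=0.\tag{11}$$

Since $3p^2+2p_0p+p_0^2<6p^2$ in the interior, multiplying by $\psi$ gives $\int p^2\psi^2>\frac43\int\psi'^2+\frac\sigma3\int\psi^2$. Using also $\int\psi'^2\ge\int\psi^2$, we obtain

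$$0\le\int\psi L_-\psi<-\frac13\int\psi'^2+\frac{2\sigma}3\int\psi^2\le\frac{2\sigma-1}{3}\int\psi^2 .$$

Hence $\sigma>1/2$. ∎

**Lemma 4.** *The set $\mathcal M\cup\mathcal E\cup\{ic\}$ is compact.*

*Proof.* On $\mathcal M\cup\mathcal E$ the intensity $W=|u|^2$ is nonincreasing and $\mu_1^{\rm ND}(L_-)=0$. Chebyshev's integral inequality and the test function $\cos x$ give

$$\tfrac12\int W\le\int W\cos^2x\le\tfrac\pi4(1+\sigma).$$

Therefore

$$\|u'\|_2^2=\int(W-\sigma)W-F\int p\le C(1+\|u\|_\infty^2)\le C'(1+\|u'\|_2).$$

This bounds $u$ uniformly. It also bounds $F$, which is the mean of $(W-\sigma)p$. The set is thus precompact.

A limit point satisfies the weak forms of all the inequalities above. There are three cases.

- If $F>0$ and $q\not\equiv0$, it belongs to $\mathcal M$, as shown above.
- If $F=0$ and $q\not\equiv0$, then $p$ is a multiple of $q$ with $p'(\pi/2)=0$. So $p=0$ and $q=c$.
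- If $q\equiv0$, apply (6) to the positive ND ground state $\phi$ of $L_-$. This gives $p(\pi/2)|\phi'(\pi/2)|=F\int\phi$. If $F=0$, then $p\equiv0$ and $\mu_1^{\rm ND}=1+\sigma\ne0$, which is impossible. So $F>0$, $p>0$ and $p\in\mathcal E$. ∎

### C. Absence of other connections

The set $K=\Gamma(\mathcal R\cup\mathcal M\cup\mathcal E)$ is compact and does not contain $0$. Its $\pi$-periodic elements are $\Gamma s_-$ and $\Gamma\mathcal E$.

From now on $B^-$ denotes the set of Sec. III if the limiting value of $\sigma$ is $1/2$, and the empty set otherwise. Let $Z$ be the set of limits of primitive solutions outside $B^-$ whose parameters tend to $(\sigma,0)$. All elements of $Z$ solve the lossless equation.

**Proposition 1.** *$K$ has a neighborhood in which every element of $Z$ belongs to $K$.*

*Proof.* Both sets are $\Gamma$-invariant, so five local cases suffice.

**(i) Near $u_\beta$ with $\beta<\pi/2$.** By Lemma 1, nearby solutions are real up to a phase. For $\beta>0$ they are monotone by $C^2$-closeness, so they lie in $\Gamma\mathcal R$. Near $s_-$, (L) shows that nonconstant solutions deviate from their mean in the direction $\pm\cos x$, so they are again monotone. By (L), the only nearby constants in $Z$ are $\Gamma s_-$.

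**(ii) Near $c$.** The functions $c$ and $c'$ show that $\mu_1^{\rm ND}(L_-)=\mu_1^{\rm DN}(L_+)=0$. By interlacing, $L_+$ is invertible in the ND class. For $0\le r\le1$, the operator $L_r=L_--2rc^2$ satisfies

$$\mu_1^{\rm NN}(L_r)\le\mu_1^{\rm NN}(L_-)<0<\mu_2^{\rm NN}(L_+)\le\mu_2^{\rm NN}(L_r).$$

On $[0,\pi]$ with Neumann conditions, $L_+$ is therefore invertible and $\ker L_-=\mathbb Rc$. The quantity $\chi(r)=\int_0^\pi L_r^{-1}1$, computed in the $\pi$-periodic class, is well defined, and

$$\chi'(r)=2\int_0^\pi c^2(L_r^{-1}1)^2>0.$$

Fix the phase by $\int_0^\pi c\,{\rm Im}\,u=0$. For small $F=F_1+iF_2$, the equation

$$u''-\sigma u+|u|^2u=F+i\gamma c$$

has a unique analytic solution $(u,\gamma)$ near $(c,0)$ with $\gamma$ real. It satisfies

$$u=c-F_1L_+^{-1}1-iF_2L_-^{-1}1+O(|F|^2).$$

Multiplying the equation by $\bar u$ shows that $\gamma=0$ exactly when $\Phi(F):={\rm Im}(F\int_0^\pi\bar u)$ vanishes. By uniqueness, $u(\bar F)=\overline{u(F)}$ and $u(-F)=-\tau u(F)$. So $\Phi$ is odd in each of $F_1$ and $F_2$, and

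$$\Phi=F_1F_2\big[\chi(0)-\chi(1)+o(1)\big].$$

The solutions are thus given by $F_2=0$ or $F_1=0$. Those with $F_2=0$ are real and monotone, so they lie in $\Gamma\mathcal R$.

If $F_1=0$, we may take $F=-if$ with $f>0$. Then $iu$ is a $\kappa$-invariant solution with pump $f$, and

$$iu=ic+fh+O(f^2),\qquad h=-L_-^{-1}1.$$

We claim that $h>0$. Since $h'c-hc'=\int_0^xc$, we have $h(\pi/2)>0$ and $h\ge h(0)c/c_0$ on $[0,\pi/2]$, where $c_0=c(0)$. Green's formula on this interval, with $L_-c'=2c^2c'$, gives

$$h(0)(c_0^3-\sigma c_0)=c_0+2\int hc^2|c'|\ge c_0+\tfrac12h(0)c_0^3 .$$

By (7), $c_0^4/2-\sigma c_0^2=c'(\pi/2)^2>0$. Hence $h(0)>0$, which proves the claim.

For small $f$, the solution $iu$ therefore has $p>0$, and $v_2>0$ by closeness to $-c'$. The operator $-\partial_x^2+V_1$ is close to $L_-$ at $c$, so it is positive in the DD class. Equation (9) now gives $v_1>0$. Thus $iu\in\mathcal M$.

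**(iii) Near $u\in\mathcal M$.** A $\kappa$-odd perturbation $a+ib$ has $a$ in the ND class and $b$ in the NN class. The quadratic form of the linearization on $[0,\pi/2]$ is

$$\mathcal Q(a,b)=\int\big[a'^2+b'^2+(\sigma-|u|^2)(a^2+b^2)-2(pa+qb)^2\big].$$

It is negative definite on the plane $\Pi=\{(\alpha_1q,\alpha_2p)\}$, since

$$\mathcal Q(\alpha_1q,\alpha_2p)=-\alpha_2^2F\int p-2(\alpha_1+\alpha_2)^2\int p^2q^2 .$$

Now take smooth $a,b$ with $a(0)=b(0)=a(\pi/2)=0$. By (10) we may write $a=v_1y_1$ and $b=v_2y_2$ with smooth $y_j$. Integration by parts using (9) gives

$$\mathcal Q(a,b)=\int\big[v_1^2y_1'^2+v_2^2y_2'^2+2pq\,v_1v_2(y_1-y_2)^2\big]\ge0 .$$

Suppose that $z\ne0$ is a $\kappa$-odd kernel element. On the three-dimensional space $\Pi\oplus\mathbb Rz$ we have $\mathcal Q\le0$, with equality only on $\mathbb Rz$. This space contains a nonzero element vanishing at $x=0$, and that element has $\mathcal Q\geq0$. It follows that $z(0)=0$. Since $z'(0)=0$, we get $z=0$, a contradiction.

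By (L), nearby solutions, rotated to have $F>0$, are $\kappa$-invariant. By (10) they lie in $\mathcal M$.

**(iv) Near $p_*\in\mathcal E$ with $\sigma\ne1/2$.** Interlacing gives

$$\mu_1^{\rm ND}(L_+)<0<\mu_2^{\rm ND}(L_+),\qquad\mu_1^{\rm NN}(L_-)<0<\mu_2^{\rm NN}(L_-).$$

There is again no $\kappa$-odd kernel, so nearby solutions with $F>0$ are $\kappa$-invariant.

Suppose that $q\not\equiv0$. After applying $\tau$ if necessary, the normalized $q$ is close to the positive ND ground state $\phi$ of $L_-$ at $p_*$. In $\phi''=(\sigma-p_*^2)\phi$ the coefficient is nondecreasing. It is negative at $0$, since otherwise $\phi$ could not reach zero. Thus $\phi''(0)<0$ and $\phi'<0$ on $(0,\pi/2]$, which gives $v_2>0$.

If $p_*$ is nonconstant, then $v_1>0$ by closeness. If $p_*=s_+$, then $v_1>0$ follows from (9), because $\mu_1^{\rm DD}(L_+)=1-2\sigma>0$. In both cases $u\in\mathcal M$.

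Suppose instead that $q\equiv0$ and $u\in Z$. By (L), $L_+$ or $L_-$ has a zero ND eigenvalue, and this can only be $\mu_1^{\rm ND}(L_-)$. If $p_*$ is nonconstant, closeness gives $u\in\mathcal E$. If $p_*=s_+$, then $u$ is constant by (L), so $u=s_+$.

**(v) Near $X$ with $\sigma=1/2$.** The argument in (iv) still gives $\kappa$-invariance. By (5), an element of $Z$ other than $\Gamma X$ has $\eta>0$ and $\xi^2=6\eta^2+O(\eta^3)$. Up to $\Gamma$ it equals

$$s+\eta\big(\cos2x+i\sqrt6\cos x\big)+O(\eta^2),$$

so it belongs to $\mathcal M$. ∎

## V. Patterns in the $(\theta,k)$ plane

We now prove the Theorem. Since $J$ is compact, it suffices to fix $\sigma_*\in J$ and treat all $(\sigma,\delta)$ near $(\sigma_*,0)$ with $\delta>0$. The sets $K$, $\mathcal E$, $Z$ and $B^-$ refer to $\sigma_*$.

**Step 1: confinement.** Let $\mathcal U$ be the closed $\varepsilon$-neighborhood of $K$. Take $\varepsilon$ so small that $0\notin\mathcal U$ and $Z\cap\mathcal U\subset K$.

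If $\sigma_*=1/2$, then $K\cap B^-=\Gamma X$. Indeed, the small set $B$ misses $\Gamma\mathcal R$, and $\eta>0$ on $\mathcal M\cap B$ because $p$ decreases on $(0,\pi/2)$. So we may also assume that $\mathcal U\cap B^-$ lies in the interior of $B$.

For parameters close enough to $(\sigma_*,0)$, no primitive solution lies on $\partial\mathcal U\setminus B^-$. Otherwise a limit would be an element of $Z$ at distance $\varepsilon$ from $K$. Together with (X1), this shows that the primitive solutions in $\mathcal U\setminus B^-$ are both open and closed among all primitive solutions.

Since $H_k^-$ is close to $s_-$, we obtain $C_k\subset\mathcal U\setminus B^-$. Thus $P_k$ is compact. As $\varepsilon$ is arbitrary, $P_k$ lies in shrinking neighborhoods of $K$.

**Step 2: existence of an end point.** Normalize $u=s+w$, with $s>0$ and $w$ of zero mean. Inverting $-\partial_x^2+\sigma-i\delta$ on functions of zero mean turns (2) into $w=\mathcal T(s,w)$, where $\mathcal T$ is smooth and compact and $\mathcal T(s,0)=0$.

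We use Rabinowitz's theorem [15], in the form given in Ref. [19], Theorem II.3.3. It states that if the Leray-Schauder index of $w=0$ changes at an isolated degenerate value of $s$, then the component of that point in the closure of the nontrivial solutions is unbounded or contains another trivial solution. Here the index changes at $H_k^-$, because $D_1$ changes sign and the other $D_n$ do not vanish.

The map $u\mapsto(u(0),F)$ identifies the solution set with a real-analytic set, so it is locally connected. Together with the local curve at $H_k^-$, this shows that $C_k$ is open in the closure of the nonconstant solutions.

If there were no end point, $C_k=P_k$ would also be compact. It would then be a bounded component containing only one trivial solution, which Rabinowitz's theorem excludes.

**Step 3: location of the end points.** By Step 1 the end points are close to $\Gamma s_-$ or to $\Gamma\mathcal E$. By (L), the $\pi$-periodic solutions near $s_-$ are constant, and only $H_k^-$ among them is a limit of primitive solutions. So all end points are close to $\Gamma\mathcal E$.

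Note that $\Theta(k)/k^2\to1/2$. Lemma 3 gives three cases.

- If $\sigma_*<1/2$, then $\theta<\Theta(k)$ and the end points are near $s_+$. The argument just given shows that the only one is $H_k^+$.
- If $\sigma_*=1/2$, the end points are near $X$, and (X2) gives exactly the three alternatives of the Theorem.
- If $\sigma_*>1/2$, then $\theta>\Theta(k)$ and the end points are nonconstant.

In Region I all $D_n$ with $n\geq2$ are nonzero at $H_k^+$. The local curve there shows that $P_k$ is open in the closure of the nonconstant solutions, so it is an entire component. For $n\ge2$ it does not contain $H_{nk}^-$, so it misses the connected set $P_{nk}$.

**Step 4: identification of the target branch.** It remains to show, for $\sigma_*>1/2$, that the end points lie on $P_{2k}$.

We first show, for any $\sigma_*>-1$ and $0<\beta<\pi/2$, that $P_k$ contains all solutions near $u_\beta$. We have $\lambda=0$ on $\mathcal M\cup\mathcal E\cup\{ic\}$. By Lemma 1, this compact set meets $\Gamma\mathcal R$ only in $\Gamma c$. Removing $\Gamma u_\beta$ therefore splits $K$ into two separated parts, one containing $\Gamma s_-$ and the other containing $\Gamma\mathcal E$.

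The connected set $P_k$ lies in shrinking neighborhoods of $K$. By Steps 2 and 3 it comes close to both $\Gamma s_-$ and $\Gamma\mathcal E$. It must therefore pass arbitrarily close to $\Gamma u_\beta$. Since $P_k$ is $\Gamma$-invariant, Lemma 2 shows that it contains the whole local manifold of solutions near $u_\beta$.

Now let $\sigma_*>1/2$ and $p\in\mathcal E$. The function $\frac12p(x/2)$ is a positive decreasing solution for $\sigma_*/4$. It is therefore some $u_\beta$ with $0<\beta<\pi/4$. Apply the preceding argument to the wave number $2k$, whose parameters are $(\sigma/4,\delta/4)$. It shows that all $\pi$-periodic solutions near $p$ lie on $P_{2k}$. Compactness of $\mathcal E$ completes the proof of the Theorem. ∎

Since $k^2/2<\Theta(k)=k^2/2+O(k^{-2})$, two consequences follow.

**Corollary 1 (the cascade is finite).** *At any fixed $\theta$, every branch $P_k$ with $k$ sufficiently large is bounded, returns to the HSS, and misses $P_{2k}$. Moreover, there is an absolute constant $k_*$ such that this holds for $k=2^nk_c$ whenever $\theta<2$, $n\ge1$ and $2^nk_c\ge k_*$.*

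For the second statement, note that $\theta/k^2>-1/4$ when $n\ge1$, and that $\Theta(k)>2$ when $k\ge2$. In particular, as $\theta\to2$ the cascade starting at $k_c$ has at most $\frac12\log_2\frac1{2-\theta}+O(1)$ steps.

**Corollary 2 (exact length).** *Fix $M>0$. For all sufficiently large $k$ and $0<\theta\le Mk^2$, let $j\geq0$ be the least integer with $\Theta(2^jk)\ge\theta$. Then the branches*

$$P_k\to P_{2k}\to\dots\to P_{2^jk}$$

*are joined by 2:1 resonances at nonconstant patterns, and the last of them returns to the HSS.*

Every length $j\ge1$ occurs, for example at $\theta=4^{j-1}k^2$ with $k$ large.

## VI. Linear analysis of the high harmonics

Although the connections stop, the finite-wavelength bifurcations themselves continue.

**Proposition 2.** *Fix $\theta$. For all sufficiently large $k$, primitive solutions bifurcate from at least two nonconstant patterns on $P_{2k}$. Neither pattern lies on $P_k$.*

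*Proof.* Here $\sigma_*=0$. The lossless $\pi$-periodic patterns are $p_\beta(x)=2u_\beta(2x)$, and they have $F>0$ for $0<\beta<\pi/2$. We study their translates by $\pi/2$. The $\tau$-odd perturbations of a translate correspond to the DN class for $p_\beta$.

Since $\mu_1^{\rm DD}(L_+)=0$, interlacing gives

$$\mu_1^{\rm DN}(L_+)<0<\mu_2^{\rm DN}(L_+)<\mu_2^{\rm DN}(L_-).$$

The remaining eigenvalue $\mu_1^{\rm DN}(L_-)$ changes sign at least twice:

- At $\beta=0$ it equals $1-4/3<0$.
- At $\beta=\pi/4$ the minimum of $p=p_\beta$ is zero, and (11) becomes $\psi''=-\frac38\psi^5$. The positive function $-\psi'$ satisfies the DN conditions and is annihilated by $-\partial_x^2-\frac{15}8p^2$. Hence $\mu_1^{\rm DN}(-\partial_x^2-p^2)>0$.
- At $\beta=\pi/2$ we have $\mu_1^{\rm DN}(L_-)<\mu_2^{\rm NN}(L_-)=0$.

Choose $\beta_1$ near $0$ and $\beta_2$ near $\pi/2$. The $\tau$-odd linearization is invertible at $\beta_1$, $\pi/4$ and $\beta_2$, with two, one and two negative eigenvalues respectively.

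By Lemma 2, the arc $\beta_1\le\beta\le\beta_2$ persists for small $(\sigma,\delta)$. We normalize it by $F>0$ and parametrize it by $\beta=\arg(m+id)$, computed from the end values of ${\rm Re}\,u$. By Step 4 it lies on $P_{2k}$.

Near this arc, the implicit function theorem expresses $F$ and the $\tau$-even part of $u$ in terms of $\beta$ and the $\tau$-odd part. The remaining equation for the odd part has the zero solution for every $\beta$. Its Leray-Schauder index changes in each of $(\beta_1,\pi/4)$ and $(\pi/4,\beta_2)$. Krasnosel'skii's index-change criterion [19] gives a bifurcation point in each interval. Finally, $P_k\cap P_{2k}=\emptyset$ by Corollary 1. ∎

A finite-wavelength instability of $P_{2k}$ is therefore not sufficient evidence for a connection to $P_k$.

## VII. Conclusions

At large wave number, the global fate of a pattern branch of the LL equation is decided exactly by the curve $\theta=\Theta(k)$. Above this curve the branch ends on its second harmonic. Below it the branch closes on the HSS. The cascade observed in Ref. [3] is consequently finite at each detuning, while arbitrarily long cascades exist at large detuning. For even patterns of period $2\pi/k$, this also answers the boundedness question of Ref. [9] for all sufficiently large $k$ at fixed detuning.

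The constant $k_0$ comes from compactness and is not explicit. The Theorem therefore does not decide the first few harmonics at moderate detuning. In particular, it neither confirms nor contradicts the resonance reported in Ref. [3] for $P_{4k_c}$ at $\theta=1.5$, although that point lies below $\Theta(4k_c)\approx4.08$. We have not proved that the end point in Region II is unique, and we have not treated temporal stability or patterns without reflection symmetry.
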